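\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Fourier multipliers, Meijer G-function\\ and polynomial eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyda, Kuznetsov and Kwa\'snicki evaluated the fractional Laplace operator on Meijer G-functions, and deduced that $f\mapsto(-\Delta)^{\alpha/2}(wf)$, with $w=(1-|x|^2)_+^{\alpha/2}$, is diagonalised by orthogonal polynomials in the ball. We extend both results to anisotropic operators, and we determine how far the second one can be extended. Among all translation invariant pseudo-differential operators with unbounded symbol, all bounded open sets and all smooth weights satisfying the Dirichlet condition, the spaces of orthogonal polynomials are invariant exactly when, after an affine change of variables, the weight is a multiple of $(1-|x|^2)_+^{\alpha/2}$ and the kernel is even and homogeneous up to an additive constant. For symmetric stable operators with any non-degenerate spectral measure, polynomials of degree at most one already characterise ellipsoids. For the fractional Laplace operator in an ellipsoid we find all eigenfunctions and eigenvalues.
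\end{abstract}

\section{Introduction}

Nonlocal Dirichlet problems can seldom be solved in closed form. A notable exception is the fractional Laplace operator in a ball, which becomes diagonal in a basis of weighted polynomials; this fact underlies eigenvalue bounds and spectral numerical methods. It is natural to ask which features of the operator and of the domain are responsible for it. The closest results known to us are the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item Theorems 1 and 2 in \cite{DKK} evaluate $(-\Delta)^{\alpha/2}$ on the product of a solid harmonic polynomial and a Meijer G-function of $|x|^2$. Theorem 3 there gives the polynomial eigenfunctions in the ball, for all $\alpha>0$. Many special cases are worked out in \cite{GP}.
\item The fractional Laplacian of certain functions supported in ellipsoids, including the torsion function, is computed in \cite{AJS}. Symmetric stable operators map $(1-|x|^2)_+^{\alpha/2}$ to a constant in the ball, see \cite{RO}. Anisotropic Riesz potentials of Barenblatt profiles are quadratic in the supporting ellipsoid \cite{FMMRSV}.
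\item For particular orders, conservation of polynomials is classical in mechanics. See \cite{Willis} for elliptical cracks in anisotropic media, \cite{Rost} for Riesz kernels on planar ellipses, and \cite{CV,Liu} for operators of order zero in ellipsoids.
\item In the opposite direction, Dive and Nikliborc showed that only ellipsoids have a quadratic Newtonian potential, see \cite{KM}. The related Khavinson--Shapiro conjecture was recently proved in the plane \cite{SZ}. Operators with orthogonal polynomial eigenfunctions have been classified among ordinary differential operators \cite{CaSh} and among diffusion operators in compact planar domains \cite{BOZ}. We know of no such classification for nonlocal convolution operators.
\end{enumerate}

Our findings are as follows. The G-function formula holds for every smooth homogeneous symbol (Theorem~\ref{thm:G}). The polynomial eigenfunctions exist for every real even homogeneous symbol and every ellipsoid (Theorem~\ref{thm:ball}). These two extensions use classical tools. Our principal result is the converse: \emph{there are no other examples} (Theorem~\ref{thm:class}). It assumes neither homogeneity, symmetry nor ellipticity of the operator, and neither regularity, convexity nor connectedness of the domain. Stable operators with non-smooth symbols are covered by Theorem~\ref{thm:stable}. Finally, Theorem~\ref{thm:ell} is the explicit counterpart of Theorem 3 in \cite{DKK} for ellipsoids.

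\subsection{Fourier multipliers and orthogonal polynomials}

Let $d\ge1$, let $B$ be the open unit ball in $\R^d$, and let $\omega$ be the uniform probability measure on $\partial B$. We write $\cF f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The operator with \emph{symbol} $\Psi$ and \emph{kernel} $k=\cF^{-1}\Psi$ is
\[
Lf=\cF^{-1}(\Psi\,\cF f)=k*f .
\]
Equations involving $L$ are understood in the sense of distributions.

Let $D\subset\R^d$ be a non-empty bounded open set, and let $w$ be an integrable function, positive in $D$ and zero elsewhere. Put $(P,Q)=\int PQw\,dx$. We denote by $\Pi$ the space of polynomials, by $\Pi_n$ those of degree at most $n$ (with $\Pi_n=\{0\}$ for $n<0$), and by $\cV_n$ the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. We study the following property.
\begin{description}
\item[Property P:] for all $n$ and $P\in\cV_n$, $L(wP)$ agrees in $D$ with an element of $\cV_n$.
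\end{description}
It holds whenever every $\Pi_n$ has an orthogonal basis of eigenfunctions of $f\mapsto L(wf)$. Our classification uses two conditions, with a common, arbitrary $\sigma>0$.
\begin{description}
\item[Condition M:] the complex-valued symbol $\Psi$ is locally bounded but not bounded; for large $|\xi|$ it is smooth and $|\partial^a\Psi(\xi)|\le C_a|\xi|^{2\sigma-|a|}$ for all multi-indices $a$.
\item[Condition W:] $w$ is smooth in $D$ and lies in the closure of $C_c^\infty(D)$ in $H^\sigma(\R^d)$.
\end{description}
Condition M describes the standard symbol class of order $2\sigma$, and it implies that $k$ is smooth away from the origin. Condition W is the weak Dirichlet condition for operators of this order. If both hold and $\Psi$ is even, then $f\mapsto L(wf)$ is symmetric, so Property P says only that each $\Pi_n$ is mapped into itself.

By an \emph{ellipsoidal weight of order $\alpha$} we mean a function equal almost everywhere to
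\[
c\,(1-|T(x-x_0)|^2)_+^{\alpha/2},
\]
where $c>0$, $x_0\in\R^d$ and $T$ is an invertible matrix.

\subsection{Meijer G-function}

For $\mathbf a\in\mathbb C^p$, $\mathbf b\in\mathbb C^q$ and $p+q\le2m+2n$, set
\[
\cG(s)=\frac{\prod_{j\le m}\Gamma(b_j+s)\prod_{j\le n}\Gamma(1-a_j-s)}{\prod_{j>m}\Gamma(1-b_j-s)\prod_{j>n}\Gamma(a_j+s)},\qquad
G^{mn}_{pq}\Big(\begin{matrix}\mathbf a\\ \mathbf b\end{matrix}\,\Big|\,r\Big)=\frac1{2\pi i}\int_{\mathcal C}\cG(s)r^{-s}ds .
\]
The two products in the numerator are assumed to have no common pole. The contour $\mathcal C$ separates their poles and is vertical outside a bounded set. Since $\cG$ has at most polynomial growth on $\mathcal C$, the integral always defines a distribution on $(0,\infty)$. This is the analytic continuation in $\mathbf a,\mathbf b$ of the absolutely convergent case.

Let $V$ be a solid harmonic polynomial of degree $l$, let $\alpha>-d$, and suppose that
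\begin{equation}\label{eq:cond}
2(1-\re a_j)>l-\alpha\quad(j\le n),\qquad -2\re b_j<d+l\quad(j\le m).
\end{equation}
Then $\mathcal C$ can be taken in the strip $l-\alpha<2\re s<d+l$. We pair $f(x)=V(x)G^{mn}_{pq}(\mathbf a;\mathbf b\,|\,|x|^2)$ with smooth functions $h$ such that $\partial^ch=O((1+|x|)^{-d-\alpha-|c|})$ for all $c$ by
\begin{equation}\label{eq:pair}
\langle f,h\rangle=\frac1{2\pi i}\int_{\mathcal C}\cG(s)\int_{\R^d}V(x)|x|^{-2s}h(x)\,dx\,ds .
\end{equation}
The inner integral decays rapidly along $\mathcal C$, by integration by parts in $|x|$. If $\cG$ is integrable on $\mathcal C$, then \eqref{eq:pair} equals $\int fh$. If $\Psi$ is homogeneous of degree $\alpha$ and smooth away from $0$, we define $\langle Lf,\phi\rangle=\langle f,L^t\phi\rangle$ for test functions $\phi$, where $L^t$ has symbol $\Psi(-\xi)$.

\subsection{Main results}

\begin{theorem}\label{thm:G}
Let $\Psi$ be smooth in $\R^d\setminus\{0\}$ and homogeneous of degree $\alpha>-d$. Let $f$ be as above and assume \eqref{eq:cond}. Write $\Psi V=\sum_{j\ge0}V_j$ on $\partial B$, where $V_j$ is a solid harmonic polynomial of degree $j$, and put $\tau_j=\frac{\alpha+j-l}2$. Then, as distributions in $\R^d\setminus\{0\}$,
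\[
Lf(x)=2^\alpha\sum_{j=0}^\infty i^{j-l}\,V_j(x)\,G^{m+1,n+1}_{p+2,q+2}\Big(\begin{matrix}1-\frac{d+l+j+\alpha}2,&\mathbf a-\tau_j,&-\tau_j\\ 0,&\mathbf b-\tau_j,&1-\frac d2-j\end{matrix}\,\Big|\,|x|^2\Big).
\]
\end{theorem}

For $\Psi(\xi)=|\xi|^\alpha$ only the term $j=l$ is present, and this is the formula of Theorems 1 and 2 in \cite{DKK}, in distributional form. The underlying Mellin calculus is well known, see \cite{Pl}.

The next result extends Theorem 3 in \cite{DKK}. Here $C_n^{(\rho)}$ is the Gegenbauer polynomial.

\begin{theorem}\label{thm:ball}
Let $\Psi$ be even, homogeneous of degree $\alpha>0$ and bounded on $\partial B$. Let $w(x)=(1-|x|^2)_+^{\alpha/2}$ and $\rho=\frac{d+\alpha}2$. For $P\in\cV_n$ we have, in $B$,
\begin{equation}\label{eq:ball}
L(wP)(x)=\frac{2^\alpha\Gamma(1+\frac\alpha2)\Gamma(\rho)}{\Gamma(\frac d2)}\int_{\partial B}\Psi(\theta)P(\theta)\,C_n^{(\rho)}(\theta\cdot x)\,\omega(d\theta).
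\end{equation}
Property P holds for $L$ and every ellipsoidal weight $w$ of order $\alpha$. If $\Psi$ is real, then $f\mapsto L(wf)$ has a complete orthogonal system of polynomial eigenfunctions in $L^2(w)$.
\end{theorem}

We now state the converse. Note that the values of $L(wP)$ in $D$ depend only on the restriction of $k$ to the difference set $D-D$.

\begin{theorem}\label{thm:class}
Let $D$ be any non-empty bounded open set, and assume Conditions M and W. Property P holds if and only if, for some $\alpha>0$,
\begin{enumerate}[label={\rm(\roman*)}]
\item $w$ is an ellipsoidal weight of order $\alpha$, so that $D$ is an ellipsoid up to a null set; and
\item $k=\cF^{-1}\Psi_0+\mathrm{const}$ in $D-D$, where $\Psi_0$ is even, homogeneous of degree $\alpha$ and smooth in $\R^d\setminus\{0\}$.
\end{enumerate}
\end{theorem}

By (ii), $k-\cF^{-1}\Psi_0$ is smooth near the origin, so $\Psi-\Psi_0$ decays rapidly at infinity. This gives the following.

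\begin{corollary}
Consider weights satisfying Condition W, with $\sigma$ as in Condition M. The operator $(-\Delta)^{\alpha/2}$, $\alpha>0$, has Property P precisely for ellipsoidal weights of order $\alpha$. The operators $(1-\Delta)^{\alpha/2}$, $\log(1-\Delta)$ and $(-\Delta)^{\alpha/2}+(-\Delta)^{\beta/2}$, $0<\beta<\alpha$, have it for no domain and no weight.
\end{corollary}

\begin{remark}
Neither Condition W nor the smoothness of $\Psi$ can simply be dropped. For $d\ge2$, $D=(-1,1)^d$, $w=(1-x_1^2)^{\alpha/2}$ in $D$ and $\Psi(\xi)=|\xi_1|^\alpha$, products of Gegenbauer and Legendre polynomials are eigenfunctions. Take $\sigma=\frac\alpha2$. Then Condition M holds if $\alpha=2$, and Condition W holds if $\alpha<1$. We do not classify bounded symbols, nor non-smooth symbols other than those in the next theorem.
\end{remark}

\begin{theorem}\label{thm:stable}
Let $0<\alpha<2$ and $\Psi(\xi)=\int|\xi\cdot\theta|^\alpha\mu(d\theta)$, where $\mu$ is a finite positive measure on $\partial B$ whose support spans $\R^d$. Let $w\ge0$ be a non-zero continuous function with compact support, and let $D=\{w>0\}$. The following are equivalent:
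\begin{enumerate}[label={\rm(\roman*)}]
\item in $D$, $Lw$ agrees with a constant and each $L(x_jw)$ agrees with an affine function;
\item Property P holds;
\item $w$ is an ellipsoidal weight of order $\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Fractional Laplace operator in an ellipsoid}

Let $\alpha>0$ and $0=a_0<a_1<\dots<a_d$. Put $w(x)=(1-\sum_{j=1}^dx_j^2/a_j)_+^{\alpha/2}$ and $D=\{w>0\}$. Given $\varepsilon\in\{0,1\}^d$ and $\mathbf n\in\{0,1,\dots\}^d$, set $\gamma_0=1+\frac\alpha2$ and $\gamma_j=\frac12+\varepsilon_j$. By Stieltjes' theorem (Section 6.8 in \cite{Sz}), there is a unique set of distinct numbers $t_1,\dots,t_{|\mathbf n|}$, with $n_j$ of them in $(a_{j-1},a_j)$, such that
\begin{equation}\label{eq:st}
\sum_{j=0}^d\frac{\gamma_j}{t_k-a_j}+\sum_{i\ne k}\frac2{t_k-t_i}=0\qquad\text{for all }k.
\end{equation}
Define
\[
P_{\varepsilon,\mathbf n}(x)=x^\varepsilon\prod_k\Big(1-\sum_{j=1}^d\frac{x_j^2}{a_j-t_k}\Big),\qquad
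\psi(t)=\prod_{j=1}^d\Big(1+\frac t{a_j}\Big)^{-\gamma_j}\prod_k\Big(1+\frac t{t_k}\Big)^{-2}.
\]
Let $Y$ be a random variable with $\mathbb Ee^{-tY}=\psi(t)$; it is a sum of independent gamma variables.

\begin{theorem}\label{thm:ell}
The polynomials $P_{\varepsilon,\mathbf n}$ with $|\varepsilon|+2|\mathbf n|=n$ form an orthogonal basis of $\cV_n$, and
\begin{equation}\label{eq:ell}
(-\Delta)^{\alpha/2}(wP_{\varepsilon,\mathbf n})=2^\alpha\Gamma(1+\tfrac\alpha2)\,\mathbb E\big[Y^{\alpha/2}\big]\,P_{\varepsilon,\mathbf n}\qquad\text{in }D.
\end{equation}
\end{theorem}

For $\alpha<2$ the eigenvalue is a single integral, since
\begin{equation}\label{eq:J}
J:=\int_0^\infty(\psi(t)-1)\,t^{-1-\alpha/2}dt=\Gamma(-\tfrac\alpha2)\,\mathbb E\big[Y^{\alpha/2}\big].
\end{equation}
The polynomials themselves are restrictions of Volkmer's generalised ellipsoidal harmonics \cite{V1,V2}. Ellipsoids with repeated semi-axes are limiting cases, because \eqref{eq:ball} is continuous in $\Psi$.

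\section{Proofs}

\subsection{Technical results}

Until the end of the proof of Proposition~\ref{prop:key} we assume Conditions M and W and Property~P. Put $\Omega=D-D$. We multiply $k$ by a smooth cut-off function equal to $1$ near $\overline\Omega$. This changes $\Psi$ by a function which decays rapidly at infinity, along with its derivatives. Thus we may assume that $k$ has compact support and $\Psi$ is smooth in $\R^d$.

For a compactly supported distribution $\kappa(z)$, let $A_\kappa P$ be the restriction of $\kappa*(wP)$ to $D$, and let $\check\kappa(z)=\kappa(-z)$. We have
\begin{equation}\label{eq:rules}
A_{\partial_j\kappa}P=\partial_jA_\kappa P,\qquad A_{z_j\kappa}P=x_jA_\kappa P-A_\kappa(x_jP),
\end{equation}
and, by iterating the second identity,
\begin{equation}\label{eq:binom}
A_\kappa(x^eP)=\sum_{g\le e}(-1)^{|g|}\binom eg x^{e-g}A_{z^g\kappa}P .
\end{equation}

\begin{lemma}\label{lem:basic}
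{\rm(i)} If $A_\kappa=0$ on $\Pi$, then $\kappa=0$ in $\Omega$. {\rm(ii)} The kernel $\check k$ has Property P.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(D)$. Approximating $\phi/w$ in $C^\infty$ by polynomials, we see that $\phi$ is a limit in $H^\sigma$ of functions $wQ$ with $Q\in\Pi$. In (i) we therefore get $\kappa*\phi=0$ in $D$ for all such $\phi$, as required.

For (ii), note that convolution with $k$ maps $H^\sigma$ to $H^{-\sigma}$. By Condition W, $wP$ is a limit in $H^\sigma$ of functions in $C_c^\infty(D)$. Hence
\begin{equation}\label{eq:transp}
\langle\check k*(wP),wQ\rangle=\langle wP,k*(wQ)\rangle=(P,A_kQ).
\end{equation}
If $P\in\cV_n$, then by Property P there is $P'\in\cV_n$ with $(P,A_kQ)=(P',Q)$ for all $Q\in\Pi$. Letting $wQ\to\phi$ we obtain $A_{\check k}P=P'$.
\end{proof}

The next statement is the core of the classification.

\begin{proposition}\label{prop:key}
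For each $n\ge0$ there is a space $\cU_{n+1}$ such that $\Pi_{n+1}=\cU_{n+1}+\Pi_n$ and every $Q\in\cU_{n+1}$ satisfies
\begin{equation}\label{eq:key}
\partial_jQ\in\cV_n\quad(1\le j\le d),\qquad Q\perp\Pi_{n-2}.
\end{equation}
\end{proposition}

\begin{proof}
The assertion concerns only $w$, so we are free to change $k$. By Lemma~\ref{lem:basic}, the even and odd parts of the real and imaginary parts of $k$ have Property P. One of them has an unbounded symbol. We may thus assume that $k$ is real and either even or odd, and work with real polynomials. For an integer $r$ let
\[
\cK_r=\cK_r(k)=\operatorname{span}\{\partial^b(z^ak):|a|-|b|=r\}.
\]
Then $z_j\cK_r\subset\cK_{r+1}$ and $\partial_j\cK_r\subset\cK_{r-1}$. By \eqref{eq:rules}, $A_\kappa\Pi_n\subset\Pi_{n+r}$ for $\kappa\in\cK_r$. If $r\ge0$, the symbol of $\kappa$ is $O((1+|\xi|)^{2\sigma})$, and $\check\kappa=\pm\kappa$. As in \eqref{eq:transp} we get
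\begin{equation}\label{eq:sym}
(A_\kappa P,Q)=\pm(P,A_\kappa Q),\qquad\kappa\in\cK_r,\ r\ge0.
\end{equation}
So all kernels in $\cK_0$ have Property P, and $Q=A_\kappa P$ satisfies \eqref{eq:key} whenever $\kappa\in\cK_1$ and $P\in\cV_n$. We have to show that there are sufficiently many such $Q$.

\emph{Step 1: choice of the kernel.} Define
\[
N(k)=\{v\in\R^d:\partial_vA_\kappa1=0\text{ for all }\kappa\in\cK_1(k)\}.
\]
Let $E=z\cdot\nabla$ and let $j>-d$ be an integer. The kernel $(E-j)k\in\cK_0$ has symbol $\Psi_j=-(d+j+\xi\cdot\nabla)\Psi$. This symbol is unbounded, because $\Psi(\xi)=-\int_0^1t^{d+j-1}\Psi_j(t\xi)\,dt$. Hence $(E-j)k$ satisfies all our assumptions on $k$. Moreover,
\begin{equation}\label{eq:shift}
\cK_1((E-j)k)=(E-j-1)\cK_1(k)\subset\cK_1(k),
\end{equation}
so $N(k)\subset N((E-j)k)$. Among the kernels obtained by finitely many such replacements we choose one for which $\dim N(k)$ is largest. Then $N=N(k)$ is unchanged by further replacements.

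Choose coordinates $x=(x',x'')\in\R^{d'}\times\R^{d''}$ in which $N=\{x'=0\}$. Let $\Pi'$ and $\Pi_n'$ denote polynomials in $x'$ only. We claim that
\begin{equation}\label{eq:top}
\partial_vA_\kappa f\in\Pi_{n+r-2}\qquad\text{for }v\in N,\ \kappa\in\cK_r,\ f\in\Pi_n'.
\end{equation}
It suffices to show that $A_{\partial^b\partial_v\kappa}x^e=0$ when $|b|=n+r-1$ and $x^e\in\Pi'$ has degree $n$. Use \eqref{eq:binom} with $P=1$. The terms with $g\ne e$ vanish, since $z^g\partial^b\partial_v\kappa\in\cK_{|g|-n}$. The remaining one is $\pm\partial_vA_{z^e\partial^b\kappa}1$, which is zero because $z^e\partial^b\kappa\in\cK_1$.

Let $\cW_n=\cV_n\cap(\Pi_n'+\Pi_{n-1})$ and
\[
\cU_{n+1}=\operatorname{span}\{A_\kappa P:\kappa\in\cK_1,\ P\in\cW_n\}.
\]
For $Q\in\cU_{n+1}$ and $v\in N$, \eqref{eq:key} and \eqref{eq:top} give $\partial_vQ\in\cV_n\cap\Pi_{n-1}=\{0\}$. Thus $\cU_{n+1}\subset\Pi'_{n+1}$.

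\emph{Step 2: $\Pi'_{n+1}=\cU_{n+1}+\Pi'_n$.} Suppose not. Then $d'\ge1$, and some non-zero homogeneous $R\in\Pi'$ of degree $n+1$ satisfies $R(\partial)\cU_{n+1}=0$. Since $\Pi_n'\subset\cW_n+\Pi_{n-1}$,
\begin{equation}\label{eq:R}
R(\partial)A_\kappa f=0\qquad\text{for all }\kappa\in\cK_1(k),\ f\in\Pi_n'.
\end{equation}
Assume that $n\ge1$, and pick $i\le d'$ with $R_i=\partial_iR\ne0$. Let $f\in\Pi'_{n-1}$ and $\kappa\in\cK_1$. By the Leibniz rule, \eqref{eq:rules} and \eqref{eq:R},
\begin{equation}\label{eq:Ri}
R_i(\partial)A_\kappa f=R(\partial)(x_iA_\kappa f)=R(\partial)A_{z_i\kappa}f .
\end{equation}
Put $\eta=z_i\kappa\in\cK_2$. Apply $R(\partial)$ to the identity
\[
\sum_{j\le d'}A_{\partial_j\eta}(x_jf)=\sum_{j\le d'}\partial_j(x_jA_\eta f)-\sum_{j\le d'}A_{\partial_j(z_j\eta)}f .
\]
The left-hand side gives $0$ by \eqref{eq:R}. The first sum on the right gives $(d'+n+1)R(\partial)A_\eta f$, because $A_\eta f\in\Pi_{n+1}$. The last sum may be extended to all $j\le d$, since by \eqref{eq:top} the added terms lie in $\Pi_n$. Finally,
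\[
\sum_{j\le d}\partial_j(z_j\eta)-(d'+n+1)\eta=z_i(E-n+d'')\kappa .
\]
Using \eqref{eq:Ri} for the kernel $(E-n+d'')\kappa\in\cK_1$, we conclude that $R_i(\partial)A_{(E-n+d'')\kappa}f=0$.

By \eqref{eq:shift}, this is \eqref{eq:R} with $n$, $R$, $k$ replaced by $n-1$, $R_i$, $(E-j)k$, where $j=n-1-d''>-d$. The space $N$ is unchanged, so \eqref{eq:top} holds for the new kernel and the argument can be repeated until $n=0$. At that point $R(\partial)=\partial_v$ with $v\ne0$ and $v''=0$, while \eqref{eq:R} says that $v\in N$. This is a contradiction.

It remains to prove that $d''=0$. In the next two steps we suppose that $d''\ge1$.

\emph{Step 3: the action in $x''$.} If $d'\ge1$, the polynomials $\partial_1Q$ with $Q\in\cU_{n+1}$ lie in $\cV_n\cap\Pi'$, and by Step 2 their parts of degree $n$ exhaust all forms of degree $n$ in $x'$. An element of $\cV_n$ is determined by its part of degree $n$. Hence $\cW_n\subset\Pi'$ and $\Pi'=\bigoplus_n\cW_n$; this is trivially true also for $d'=0$. Therefore $A_\kappa\Pi'\subset\Pi'$ for $\kappa\in\cK_1$. The same holds for $\kappa=k$, by \eqref{eq:rules} and induction on the degree. For $r\le1$, the space $\cK_r$ is spanned by derivatives of these kernels, so
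\begin{equation}\label{eq:inv}
A_{\partial_j\kappa}f=0\qquad\text{for }j>d',\ \kappa\in\cK_r,\ r\le1,\ f\in\Pi'.
\end{equation}

Let $b,g$ be multi-indices in the variables $x''$ with $|g|\le|b|$. If $g\ne b$, then $g_j<b_j$ for some $j>d'$, and $z^g\partial^bk$ is a kernel $\partial_j\kappa$ as in \eqref{eq:inv}. If $g=b$, then $z^g\partial^bk$ equals $(-1)^{|b|}b!\,k$ plus a sum of such kernels. Applying \eqref{eq:binom} to $\partial^bk$ we obtain
\begin{equation}\label{eq:comm}
\partial^bA_hP=A_h\partial^bP\qquad\text{if $P$ has degree at most $|b|$ in $x''$,}
\end{equation}
for $h=k$. By \eqref{eq:rules}, this extends to every $h$ which is the product of $k$ and a polynomial in $z'$.

\emph{Step 4: the contradiction.} Suppose first that $d'=0$. By \eqref{eq:comm}, $A_kP-(A_k1)P\in\Pi_{n-1}$ for $P\in\Pi_n$. By Property P, $A_k$ is a multiple of the identity. Thus $z_jk=0$ in $\Omega$ for all $j$, by \eqref{eq:rules} and Lemma~\ref{lem:basic}. So $k$ is a multiple of $\delta_0$ plus a test function, and $\Psi$ is bounded, which is excluded.

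Now let $d'\ge1$. For large $l$ the kernel $h=|z'|^{2l}k$ has an integrable symbol, so it is continuous. Hence $A_h$ extends to a compact operator on the complex space $L^2(w)$, which is self-adjoint or skew-adjoint. Let $M_j$ be the closure of the polynomials of degree at most $j$ in $x''$, and $M_{-1}=\{0\}$. By \eqref{eq:comm} and continuity, each $M_j$ is invariant, and
\begin{equation}\label{eq:graded}
A_h\big((x'')^ef\big)-(x'')^eA_hf\in M_{|e|-1}\qquad\text{for }f\in M_0.
\end{equation}
Suppose that $A_hf=\lambda f$ with $0\ne f\in M_0$. The operator $\partial_d^j$ annihilates $M_{j-1}$ in $D$, but not $x_d^jf$. So we can normalise the projection of $x_d^jf$ onto $M_j\ominus M_{j-1}$ to get a unit vector $e_j$. These vectors are orthonormal, and $\langle A_he_j,e_j\rangle_{L^2(w)}=\lambda$ by \eqref{eq:graded}. Compactness forces $\lambda=0$.

By the spectral theorem $A_h=0$ on $M_0$, and so $A_hM_j\subset M_{j-1}$ by \eqref{eq:graded}. Since $A_h^*=\pm A_h$, it follows that $A_h=0$. By Lemma~\ref{lem:basic} and smoothness of $k$ away from $0$, we have $k=0$ in $\Omega\setminus\{0\}$.

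Thus, in $\Omega$, $k$ is the kernel of a differential operator. Its order $r$ is at least $1$, as $\Psi$ is unbounded. For a suitable $a$ with $|a|=r$ we have $z^ak=c\delta_0$ in $\Omega$, with $c\ne0$. Applying \eqref{eq:inv} to $\partial_1^{r-1}(z^ak)\in\cK_1$ gives $\partial_1^{r-1}(f\,\partial_dw)=0$ in $D$ for all $f\in\Pi'$. Taking $f=(x_1-t)^{r-1}$ and evaluating at $x_1=t$, we find that $\partial_dw=0$ in $D$. For $\kappa=\partial_d^r(z^ak)\in\cK_0$ this yields $A_\kappa P=cw\,\partial_d^rP$. But then
\[
(A_\kappa x_d^r,1)=c\,r!\int w^2dx\ne0=(x_d^r,A_\kappa1),
\]
contrary to \eqref{eq:sym}. Hence $d''=0$, and Step 2 proves the proposition.
\end{proof}

For Theorem~\ref{thm:stable} we need a form of the maximum principle. The operator in that theorem is
\[
LF(x)=\frac12\int\big(2F(x)-F(x+z)-F(x-z)\big)\,\nu(dz),
\]
where $\nu$ is the image of $c_\alpha|r|^{-1-\alpha}dr\,\mu(d\theta)$ under $(r,\theta)\mapsto r\theta$, $r\in\R$. Put $\beta=1+\frac\alpha2$, so that $\max(1,\alpha)<\beta<2$.

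\begin{lemma}\label{lem:touch}
Let $F\in C_c(\R^d)$, and suppose that $LF$ agrees in an open set $D$ with a continuous function $\ell$. Let $\varphi(x)=C|x-x_0|^\beta$, $C\ge0$. If the maximum points of $F-\varphi$ form a compact subset of $D$, then one of them, $x_1$, satisfies
\[
\ell(x_1)\ge\int_{|z|>\delta}\big(F(x_1)-F(x_1+z)\big)\nu(dz)-C'C\delta^{\beta-\alpha}
\]
for all $\delta>0$, where $C'$ depends only on $L$.
\end{lemma}

\begin{proof}
Let $F_\epsilon$ be mollifications of $F$. Along a subsequence, maximum points $x_\epsilon$ of $F_\epsilon-\varphi$ converge to a maximum point $x_1$ of $F-\varphi$, and $LF_\epsilon(x_\epsilon)\to\ell(x_1)$. The second difference in the integral for $LF_\epsilon(x_\epsilon)$ is at least the corresponding difference of $\varphi$, which is at least $-cC|z|^\beta$. We use this bound for $|z|\le\delta$ and pass to the limit in the rest of the integral.
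\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
For $2\re s<d+l$ we have, away from the origin,
\begin{equation}\label{eq:hecke}
\cF\big(V|x|^{-2s}\big)(\xi)=i^{-l}\pi^{d/2}2^{d+l-2s}\,\frac{\Gamma(\frac d2+l-s)}{\Gamma(s)}\,V(\xi)|\xi|^{2s-d-2l};
\end{equation}
see Section III.3 in \cite{Stein} and continue analytically in $s$. Let $l-\alpha<2\re s<d+l$ and $\phi\in C_c^\infty(\R^d\setminus\{0\})$. Denote the right-hand side of \eqref{eq:hecke} by $H_s$. Then $\Psi H_s$ is locally integrable, and
\[
\int V|x|^{-2s}L^t\phi\,dx=\int\Psi H_s\,\cF^{-1}\phi\,d\xi .
\]
Indeed, this is immediate if $\Psi$ is smoothly cut off in $|\xi|<\epsilon$. The cut-off changes $L^t\phi$ by $O(\epsilon^{d+\alpha}(1+\epsilon|x|)^{-d-\alpha})$, and so it changes the left-hand side by $O(\epsilon^{\alpha-l+2\re s})$.

Suppose that $\phi$ is a radial function times a solid harmonic polynomial of degree $j$. Then so is $\cF^{-1}\phi$, and we may replace $\Psi V|\xi|^{2s-d-2l}$ by $V_j|\xi|^{2s'-d-2j}$, where $s'=s+\tau_j$. A second application of \eqref{eq:hecke}, now for $V_j$, gives
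\[
\int V|x|^{-2s}L^t\phi\,dx=i^{j-l}2^\alpha\,\frac{\Gamma(s')\Gamma(\frac d2+l+\tau_j-s')}{\Gamma(s'-\tau_j)\Gamma(\frac d2+j-s')}\int V_j|x|^{-2s'}\phi\,dx .
\]
Insert this into \eqref{eq:pair}. The poles of the two new factors in the numerator lie to the left and to the right of the strip, respectively. Thus $\mathcal C+\tau_j$ is an admissible contour, and we obtain the $j$-th term of the series. The other terms vanish on $\phi$. This completes the proof, because the spherical harmonic expansion of a test function converges in $C_c^\infty(\R^d\setminus\{0\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We use plane waves, in the spirit of \cite{FMMRSV,Willis}. Write $C_n=C_n^{(\rho)}$. For $\theta\in\partial B$ and $Q\in\Pi_n$, the integral of $wQ$ over the hyperplane $\theta\cdot x=t$ is $(1-t^2)_+^{\rho-1/2}q(t)$, where
\[
q(t)=\int_{y\perp\theta,\,|y|<1}Q\big(t\theta+\sqrt{1-t^2}\,y\big)(1-|y|^2)^{\alpha/2}dy .
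\]
Terms odd in $y$ integrate to zero, so $q$ is a polynomial of degree at most $n$. Also $q(1)=cQ(\theta)$, with $c=\pi^{(d-1)/2}\Gamma(1+\frac\alpha2)/\Gamma(\rho+\frac12)$. Since $C_n$ is the orthogonal polynomial for the weight $(1-t^2)^{\rho-1/2}$, we have $C_n(\theta\cdot x)\in\cV_n$. For the same reason, the hyperplane integral of $wP$ for $P\in\cV_n$ is
\begin{equation}\label{eq:radon}
g_\theta(t)=cP(\theta)(1-t^2)_+^{\rho-1/2}C_n(t)/C_n(1).
\end{equation}

Let $\Lambda$ be the operator on $\R$ with symbol $|r|^{2\rho-1}$. Theorem 3 in \cite{DKK}, in dimension one, states that
\[
\Lambda\big((1-t^2)_+^{\rho-1/2}C_n\big)=\frac{\Gamma(n+2\rho)}{n!}\,C_n=\Gamma(2\rho)C_n(1)\,C_n\qquad\text{in }(-1,1).
\]
The Fourier transform of $g_\theta$ is $r\mapsto\cF(wP)(r\theta)$. As $\Psi$ is even, Fourier inversion in polar coordinates gives
\[
L(wP)(x)=\frac{(2\pi)^{1-d}\pi^{d/2}}{\Gamma(\frac d2)}\int_{\partial B}\Psi(\theta)\,\Lambda g_\theta(\theta\cdot x)\,\omega(d\theta),\qquad x\in B.
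\]
To justify this, first convolve $wP$ with a radial mollifier supported in $\epsilon B$. This convolves $g_\theta$ with a mollifier supported in $(-\epsilon,\epsilon)$, and one can let $\epsilon\to0$ locally uniformly in $B$. The duplication formula for $\Gamma(2\rho)$ now gives \eqref{eq:ball}, and Property P follows.

By \eqref{eq:ball} and \eqref{eq:radon}, for $P,Q\in\cV_n$ the number $(L(wP),Q)$ is a fixed multiple of $\int\Psi PQ\,d\omega$. For real $\Psi$ the operator is therefore self-adjoint on each $\cV_n$. An affine change of variables preserves our class of symbols, so both conclusions hold for all ellipsoidal weights of order $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Sufficiency follows from Theorem~\ref{thm:ball}, because a constant kernel preserves $\cV_0$ and annihilates $\cV_n$ for $n\ge1$. Assume now Property P.

\emph{The weight.} As in Hahn's characterisation of the classical orthogonal polynomials, we derive a Pearson equation. After an affine change of variables and a rescaling of $w$, we have $(1,1)=1$, $(x_i,1)=0$ and $(x_i,x_j)=\delta_{ij}$. The identity
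\[
(x_i,\partial_jQ)=(x_j,\partial_iQ)
\]
holds for $Q\in\Pi_2$ by this normalisation, and for $Q\in\cU_{n+1}$, $n\ge2$, by \eqref{eq:key}. By Proposition~\ref{prop:key} it holds for all polynomials. Hence $(x_i\partial_j-x_j\partial_i)w=0$ in $\R^d$, and $w$ is radial if $d\ge2$.

Next, there is $q\in\Pi_2$ such that
\begin{equation}\label{eq:pearson}
(q,\partial_jQ)=(x_j,Q)\qquad(1\le j\le d)
\end{equation}
for all $Q\in\Pi_3$. If $d=1$, this is because $(x,Q)$ is a linear functional of $Q'\in\Pi_2$. If $d\ge2$, take $q$ in the span of $1$ and $|x|^2$, with $(q,1)=1$ and $(d+2)(q,|x|^2)=(|x|^2,|x|^2)$. Then \eqref{eq:pearson} holds for $Q=x_j$ and $Q=x_j|x|^2$. By symmetry, both sides vanish for $x_i$ and $x_i|x|^2$ with $i\ne j$, and for radial multiples of harmonic polynomials of degree other than $1$.

For $Q\in\cU_{n+1}$, $n\ge3$, both sides of \eqref{eq:pearson} vanish by \eqref{eq:key}. So \eqref{eq:pearson} holds for all polynomials, that is,
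\[
\nabla(qw)=-xw\qquad\text{in }\R^d.
\]
Regard $u=qw$ as a function of one real variable $t$; for $d\ge2$ this is the even extension of its profile. Then $u'=-tw$ and $u$ has compact support. Thus $u$ is positive in a bounded interval containing $0$, and both $u$ and $w$ vanish almost everywhere outside it. In this interval $q>0$ almost everywhere and $(\log u)'=-t/q$. Since $\log u\to-\infty$ at the endpoints, these are the two zeros of $q$. Integrating and changing variables, we find that almost everywhere
\[
w(x)=c(1-|x|^2)_+^{\alpha/2}\quad(d\ge2),\qquad w(x)=c(1-x)_+^{(\alpha-\gamma)/2}(1+x)_+^{(\alpha+\gamma)/2}\quad(d=1),
\]
for some real $\alpha$ and $\gamma$. Put $\gamma=0$ if $d\ge2$. In particular, $D$ is a subset of $B$ of full measure, and $\Omega=2B$.

\emph{The kernel.} Here $k$ is the original kernel, cut off outside $\Omega$. The operator
\[
\cD=\Delta-\sum_{i,j}x_ix_j\partial_i\partial_j-(d+\alpha+1)\,x\cdot\nabla+\gamma\partial_1
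\]
is formally symmetric with respect to $w$ and acts as a scalar on each $\cV_n$ (see \cite{DX}). By Property P it commutes with $A_k$ on $\Pi$; a similar commutation is used for the direct problem in \cite{CV}. By polynomial approximation, $\cD(k*(w\phi))=k*(w\cD\phi)$ in $D$ for all $\phi\in C_c^\infty(D)$. This means that $(\cD_x-\cD_y)k(x-y)=0$ in $D\times D$. With $z=x-y$ and $g=(E+d+\alpha)k$, the last equation reads
\[
(x+y)\cdot\nabla g(z)=2\gamma\,\partial_1k(z).
\]
The variables $x+y$ and $z$ are locally independent. Therefore $\nabla g=0$ and $\gamma\,\partial_1k=0$ in $\Omega$. Since $\Psi$ is unbounded, $k$ is not smooth at $0$, and so $\gamma=0$ also when $d=1$.

Now $g$ is constant in $\Omega$, so it is a test function, and $(\alpha-\xi\cdot\nabla)\Psi=\cF g$ decays rapidly. Integrating along rays gives $\Psi=O(|\xi|^\alpha)$ at infinity, whence $\alpha>0$. The distribution $k-g(0)/(d+\alpha)$ satisfies Euler's equation of degree $-d-\alpha$ in the ball $\Omega$. It thus extends to a homogeneous distribution, smooth away from $0$. Its Fourier transform $\Psi_0$ is homogeneous of degree $\alpha$ and smooth away from $0$.

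Finally, let $\kappa$ be the odd part of $k$. By Lemma~\ref{lem:basic}, $A_\kappa\cV_n\subset\cV_n$. But all elements of $\cV_n$ have parity $(-1)^n$, whereas $A_\kappa$ reverses parity. Hence $A_\kappa=0$, so $\kappa=0$ in $\Omega$, and $\Psi_0$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Theorem~\ref{thm:ball}, only the implication from (i) to (iii) needs proof. Comparison with a touching ellipsoid goes back to Dive and Nikliborc, see \cite{KM}. We use the ellipsoid of least volume containing $D$, which we may assume to be $B$. By John's theorem \cite{John}, there are $u_i\in\overline D\cap\partial B$ and $c_i>0$ with
\begin{equation}\label{eq:john}
\sum_ic_iu_i=0,\qquad\sum_ic_i\,u_i\otimes u_i=I .
\end{equation}

Lemma~\ref{lem:touch} with $F=w$ and $C=0$ shows that the constant $Lw$ is positive. By Theorem~\ref{thm:ball}, there is a positive multiple $w_B$ of $(1-|x|^2)_+^{\alpha/2}$ such that $h=w_B-w$ satisfies $Lh=0$ in $D$. We have $h\ge0$ outside $D$. Hence $h\ge0$ everywhere, by Lemma~\ref{lem:touch} with $F=-h$ and $C=0$.

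Let $g_j$ be the affine function equal to $L(x_jh)$ in $D$. Euler's relation $\xi\cdot\nabla\Psi=\alpha\Psi$ gives
\[
\sum_j\partial_j\big(L(x_jh)-x_jLh\big)=\alpha Lh .
\]
So the affine vector field $g=(g_1,\dots,g_d)$ has zero divergence, and by \eqref{eq:john},
\begin{equation}\label{eq:sum}
\sum_ic_i\,u_i\cdot g(u_i)=0 .
\end{equation}

Fix $u=u_i$, and put $F=(1-u\cdot x)w$ and $F_B=(1-u\cdot x)w_B$. Then $0\le F\le F_B\le C_0|x-u|^\beta$. Let $\ell$ and $\ell_B$ be the affine functions equal to $LF$ in $D$ and to $LF_B$ in $B$. They satisfy $\ell-\ell_B=u\cdot g$.

At $x=(1-t)u$, with $t>0$ small, the second differences of $F_B$ are $O(\min(1,|z|^\beta))$ uniformly in $t$. For $|z|\ge\frac t2$ this follows from the bound on $F_B$. For $|z|<\frac t2$ it holds because the Hessian of $F_B$ is $O(t^{\beta-2})$ in $B(x,\frac t2)$. By dominated convergence,
\[
\ell_B(u)=-\int F_B(u+z)\,\nu(dz).
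\]
Next, take $x_0\in D$, $r=|x_0-u|$ and $\varphi=2^\beta C_0|x-x_0|^\beta$. The function $F-\varphi$ is positive at $x_0$ and non-positive outside $D\cap B(x_0,r)$. Apply Lemma~\ref{lem:touch}, and let $x_0\to u$ and then $\delta\to0$. This gives $\ell(u)\ge-\int F(u+z)\,\nu(dz)$. Therefore
\[
u\cdot g(u)\ge\int(F_B-F)(u+z)\,\nu(dz)\ge0 .
\]
By \eqref{eq:sum}, the integral is zero. The support of $\nu$ contains $d$ linearly independent lines, and at least one of them is not orthogonal to $u$. So $h$ vanishes on a chord of $B$.

The set $Z=\{x\in B:h(x)=0\}$ is thus non-empty, and $Z\subset D$. For $x_0\in Z$, apply Lemma~\ref{lem:touch} to $-h$ with $C=1$, and let $\delta\to0$. This shows that $h=0$ on $x_0+\operatorname{supp}\nu$. Moving successively along $d$ independent directions, we see that $Z$ is open. It is also closed in $B$, so $Z=B$ and $w=w_B$.
\end{proof}

\subsection{Fractional Laplace operator in an ellipsoid}

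\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Write $P=P_{\varepsilon,\mathbf n}$ and $S(t)=\prod_k(1+t/t_k)$. By \eqref{eq:st}, there is a polynomial $v$ of degree less than $d$ such that
\begin{equation}\label{eq:fuchs}
\prod_{j=0}^d(t+a_j)\Big(S''+\sum_{j=0}^d\frac{\gamma_j}{t+a_j}\,S'\Big)=vS .
\end{equation}
Introduce an additional variable $x_0=y$. The ellipsoidal coordinates $\lambda_0>0$ and $\lambda_i\in I_i=(-a_i,-a_{i-1})$ of a point $(y,x)$ in the positive orthant are defined by
\[
1-\sum_{j=0}^d\frac{x_j^2}{a_j+t}=\prod_{i=0}^d\frac{t-\lambda_i}{t+a_i}.
\]
Setting $t=-t_k$ shows that a constant multiple of $x^\varepsilon\prod_{i=0}^dS(\lambda_i)$ is a polynomial $\tilde P(y,x)$, even in $y$, with $\tilde P(0,x)=P(x)$. Points $(0,x)$ with $x\in D$ correspond to $\lambda_0=0$.

\emph{Orthogonality.} We recall the classical argument. Polynomials with different $\varepsilon$ are orthogonal by parity. Fix $\varepsilon$ and put $\varrho(t)=\prod_{j=0}^d|t+a_j|^{\gamma_j-1}$. In the positive orthant of $D$, the measure $x^{2\varepsilon}w\,dx$ is a constant multiple of $\prod_{1\le i<j\le d}(\lambda_i-\lambda_j)\prod_{i=1}^d\varrho(\lambda_i)\,d\lambda_i$. If $S_1,v_1$ correspond to another index $\mathbf n$, the inner product of the two polynomials is therefore a multiple of
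\[
\det\Big(\int_{I_i}t^{j-1}SS_1\varrho\,dt\Big)_{i,j=1}^d .
\]
Integration by parts in \eqref{eq:fuchs} gives $\int_{I_i}(v-v_1)SS_1\varrho\,dt=0$ for each $i$. Moreover $v\ne v_1$, since \eqref{eq:fuchs} has, up to a factor, only one solution bounded near $0$. So the determinant vanishes. The number of our polynomials of degree at most $n$ equals $\dim\Pi_n$, which proves the first assertion.

\emph{Eigenvalues.} Let first $0<\alpha<2$. We use separation of variables in the following form (Section 3 in \cite{V1}, Section 2 in \cite{V2}): if $S_0,\dots,S_d$ solve \eqref{eq:fuchs} with the same $v$, then $\Phi=\prod_iS_i(\lambda_i)$ satisfies
\[
\sum_{j=0}^d\Big(\partial_j^2+\frac{2\gamma_j-1}{x_j}\,\partial_j\Big)\Phi=0 .
\]
A second solution of \eqref{eq:fuchs} on $(0,\infty)$ is $S(t)K(t)$, where $K(t)=\int_t^\infty\tau^{-1-\alpha/2}\psi(\tau)\,d\tau$. Take $S_0=SK$ and $S_i=S$ for $i\ge1$, and multiply $\Phi$ by $y^\alpha x^\varepsilon$. It follows that
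\[
U(y,x)=y^\alpha K(\lambda_0)\tilde P(y,x)
\]
solves $\Delta_xU+\partial_y^2U+\frac{1-\alpha}y\partial_yU=0$ in the positive orthant. By parity and smoothness, it does so in the whole half-space $y>0$. Counting degrees shows that $U\to0$ at infinity. With $J$ as in \eqref{eq:J},
\[
\frac{y^2}{\lambda_0}=1-\sum_{j=1}^d\frac{x_j^2}{a_j+\lambda_0},\qquad t^{\alpha/2}K(t)=\frac2\alpha+Jt^{\alpha/2}+O(t)\quad(t\to0^+).
\]
Hence $U$ extends continuously to $y=0$ with boundary values $u=\frac2\alpha wP$. For $x\in D$ we have $\lambda_0=O(y^2)$, and so
\[
U(y,x)=u(x)+Jy^\alpha P(x)+O(y^2).
\]
By the maximum principle, $U$ is the Caffarelli--Silvestre extension of $u$ \cite{CS}, that is, the convolution of $u$ with the probability density proportional to $y^\alpha(|x|^2+y^2)^{-(d+\alpha)/2}$. At points where $u$ is smooth, this extension satisfies
\[
U(y,x)=u(x)+\frac{\Gamma(-\frac\alpha2)}{2^\alpha\Gamma(\frac\alpha2)}\,y^\alpha(-\Delta)^{\alpha/2}u(x)+o(y^\alpha).
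\]
Comparing the coefficients of $y^\alpha$ and using \eqref{eq:J}, we obtain \eqref{eq:ell} for $\alpha<2$.

The system \eqref{eq:st} describes a critical point of
\[
\sum_{j,k}\gamma_j\log|t_k-a_j|+2\sum_{i<k}\log|t_k-t_i|,
\]
whose Hessian is negative definite. So the $t_k$ are real-analytic in $\alpha\in(0,\infty)$, and so is the right-hand side of \eqref{eq:ell}. Since $P\in\cV_n$ for every $\alpha$, the left-hand side is given by \eqref{eq:ball} after a linear change of variables, and it is real-analytic too. Therefore \eqref{eq:ell} holds for all $\alpha>0$.
\end{proof}

\end{document}
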